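\documentclass[oneside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fM}{\mathfrak M}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Values of block-type quadratic forms]{A short proof of Elsner's theorem on values of block-type quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be an indefinite quadratic form of block type in $d\ge5$ variables. Elsner showed that the number of lattice points in the shell $a\le Q[x-M]\le b$, cut off by the cube $[-r,r]^d$, equals the volume up to $O(r^{d-2})$, and up to $o(r^{d-2})$ if $Q$ is irrational. He also bounded the error in terms of Minkowski minima. We give a short elementary proof of these results. It works with the ordinary Weyl sum over the cube, and needs neither theta functions nor a smooth approximation of the cube.
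\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a non-degenerate indefinite quadratic form on $\R^d$, $d\ge5$, and let $a<b$. The inequalities $a\le Q[x]\le b$ define a hyperbolic shell $E$. Its part inside the cube $C_r=[-r,r]^d$ has volume of order $r^{d-2}$. Writing $\vol_\Z$ for the number of points of $\Z^d$ in a set, one asks for the size of the relative remainder
\[
\Delta=\frac{|\vol_\Z(E\cap C_r)-\vol(E\cap C_r)|}{\vol(E\cap C_r)} .
\]
Elsner \cite{Els09} considered forms of block type, that is, differences of two positive definite forms in separate variables. He proved by an effective method that $\Delta=O(1)$, and that $\Delta=o(1)$ if $Q$ is irrational. Our purpose is to give a simpler proof.

The problem is a quantitative form of Oppenheim's conjecture, which was proved by Davenport and Heilbronn \cite{DH46} for diagonal forms in five variables and by Margulis \cite{Mar89} in general. The asymptotic formula for general irrational forms is due to Eskin, Margulis and Mozes \cite{EMM98}, and for shifted forms to Margulis and Mohammadi \cite{MM11}. These two papers rest on Ratner's theory of unipotent flows. Effective remainders were obtained by Bentkus and G\"otze \cite{BG99} for $d\ge9$, and by G\"otze \cite{Got04} for positive definite forms with $d\ge5$. Elsner's proof builds on the latter paper. Buterus, G\"otze, Hille and Margulis \cite{BGHM22} later removed the block hypothesis by combining theta series with mean value estimates on the space of lattices. We treat block-type forms only.

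The effective proofs for $d\ge5$ all replace the cube by a smooth weight, and there is a reason for this. The Fourier integral to be estimated can be as large as the main term, so that no factor $\log r$ may be lost. The usual bounds for a Weyl sum over a cube do lose a power of $\log r$; see \cite[Lemma~2.2]{KY26} for a recent example.

Our main observation is that one application of H\"older's inequality trades this logarithm for a small power of the \emph{saving}. We attach to each frequency $t$ a number $D(t)$, which plays the part of a denominator. A smoothed Weyl sum is $O(r^dD(t)^{-d/2})$, and we show that the sum over the cube is $O(r^dD(t)^{-d/2+1/4})$. In a unit interval, $D(t)<Y$ holds on a set of measure $O(Y^2r^{-2})$. Since $d/2-1/4>2$, the loss is harmless. The theta transformation formula, the contour integrals, the cut-off functions and the volume estimates quoted from \cite{BG99} then drop out of Elsner's argument. A packing argument replaces the theory of successive minima, which we need only to express the explicit bound in Elsner's terms. In that bound we win back the exponent $1/4$ by using two approximating vectors for each $t$.

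Several ingredients are taken from earlier work. The framework is the Davenport--Heilbronn method in the form developed by Bentkus and G\"otze \cite{BG99} and Freeman \cite{Fre02}. The differencing and box counting in Lemma~\ref{weyl} are classical. Lemmas~\ref{short} and~\ref{minima} are variants of Davenport's results on symmetric systems of linear forms (\cite{Dav58}, \cite[Ch.~12]{Dav05}). The gap principle, the resulting measure estimate and the irrationality criterion (Lemmas~\ref{gap} and~\ref{irr}) are due to G\"otze \cite[Lemmas~3.6, 3.9, 3.11]{Got04}, and the idea of passing to a single block is Elsner's. We prove all of these in full. The only results quoted are Selberg's approximation of an interval and, for the explicit bound alone, two general inequalities for successive minima.

Section~2 contains the statements. In Section~3 we derive them from the lemmas, which are proved in Section~4. The two main theorems use only Lemmas~\ref{weyl}--\ref{irr}.

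\section{Results}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean scalar product and norm, and $\|x\|$ for the Euclidean distance from a number or vector $x$ to the nearest integer point. Throughout, $d\ge5$ and $Q[x]=\langle Qx,x\rangle$ is of \emph{block type}:
\[
Q=\begin{pmatrix}Q^+&0\\0&-Q^-\end{pmatrix},
\]
where $Q^\pm$ are symmetric positive definite matrices of sizes $d^\pm\ge1$. Let $q_0$ and $q$ be the least and the greatest absolute value of an eigenvalue of $Q$. The form is \emph{irrational} if no non-zero real multiple of $Q$ is an integer matrix. From now on, the constants implied by $\ll$, $\asymp$ and $O$ are effective and depend only on $d$, $q_0$ and $q$.

For $a<b$ and $M\in\R^d$ put
\begin{gather*}
H_{r,M}=\{x\in C_r: a\le Q[x-M]\le b\},\\
R(r,M)=|\vol_\Z H_{r,M}-\vol H_{r,M}|,\qquad
\Delta(r,M)=\frac{R(r,M)}{\vol H_{r,M}} .
\end{gather*}
The following are the two main theorems of \cite{Els09}. We use the numbering of the arXiv version of that paper.

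\begin{theorem}\label{thm1}
For $r\ge\max\{2,|M|\}$ we have $R(r,M)\ll(b-a+1)r^{d-2}$. For fixed $a$, $b$ and $M$, the quantity $\Delta(r,M)$ remains bounded as $r\to\infty$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $Q$ be irrational, and fix $a$, $b$ and $M$. Then $R(r,M)=o(r^{d-2})$ and $\Delta(r,M)=o(1)$ as $r\to\infty$.
\end{theorem}

The explicit bound involves the lattices
\[
\Lambda_t=\bigl\{\bigl(r(m+tQn),\,n/r\bigr): m,n\in\Z^d\bigr\}\subset\R^{2d},
\qquad t\in\R,\quad r\ge2,
\]
which have determinant $1$. Let $M_{1,t}\le\dots\le M_{2d,t}$ be the successive minima of $\Lambda_t$ in the maximum norm. For $T\ge1$ set
\begin{align*}
\Gamma_{T,r}&=\inf\bigl\{r^dM_{1,t}\cdots M_{d,t}: T^{-1/(d-4)}\le|t|\le T\bigr\},\\
\rho_0(r,Q)&=\inf_{T\ge1}\bigl\{T^{-1/2}+\Gamma_{T,r}^{-1/2+2/d}\log(2T)\bigr\}.
\end{align*}
Since $M_{1,t}\ge1/r$, we have $\Gamma_{T,r}\ge1$ and $\rho_0(r,Q)\le2$.

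\begin{theorem}\label{thm3}
There is an effective $r_0=r_0(d,q_0,q)$ such that for all $a<b$, $M\in\R^d$ and $r\ge\max\{r_0,|M|\}$,
\[
R(r,M)\ll r^{d-2}\bigl((b-a+1)\,r^{-1/(20d)}+\rho_0(r,Q)\bigr).
\]
If $Q$ is irrational, then $\Gamma_{T,r}\to\infty$ for each fixed $T$, and hence $\rho_0(r,Q)\to0$, as $r\to\infty$.
\end{theorem}

\begin{rem}
Put $\bar q=\max\{q_0^{-1},q\}\ge1$ and let $K>20d$. For $r$ large in terms of $Q,M,a,b$ and $K$, Theorem~\ref{thm3} gives
\begin{equation}\label{elsner}
R(r,M)\le r^{d-2}\bigl((b-a)\,\bar q^{\,d}q^{-1}r^{-1/K}+c(Q)\rho_0(r,Q)\bigr).
\end{equation}
This contains both parts of \cite[Theorem~2.5]{Els09}, where the constant $c(Q,M)$ and the integer $K=K(d)$ are unspecified and may be increased. Part~(1) follows from $\rho_0\le2$. Part~(2) is stated with a function $\rho(r,Q)$, the infimum over $T\ge1$ of a sum of non-negative terms which include
\[
\bar q^{\,d+1}T^{-1/2}\quad\text{and}\quad
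\bar q^{\,d+2}\,\Gamma_{T,r}^{-1/2+2/d}\log(\bar q\,T^{1/2}\Gamma_{T,r}+1).
\]
Thus $\rho_0\le3\rho$, and part~(2) follows from \eqref{elsner}. The degenerate case $a=b$ is covered by Remark~\ref{degenerate}.

In the arXiv version of \cite{Els09}, smoothing the cube at the relative scale $r^{-\alpha/K}$ costs a factor $r^\alpha$, and part~(2) is reached by letting $\alpha\to1$ in one term and $\alpha\to0$ in another. Our proof needs no such step.

Since Theorem~\ref{thm3} is uniform in $a$, it also gives the result on distribution functions \cite[Theorem~2.7]{Els09}. Indeed, for $a=\min_{C_r}Q[x-M]$ and large $r$, the remainder is $O(r^{d-1/(20d)})$ and the volume is $\gg r^d$.
\end{rem}

\section{Proofs}

Let $r\ge\max\{2,|M|\}$. We abbreviate
\[
e(y)=e^{2\pi iy},\qquad P(x)=\tfrac12Q[x-M],\qquad B=b-a+1,\qquad t_0=r^{-5/3}.
\]
The Weyl sum and its continuous analogue are
\[
S(t)=\sum_{x\in\Z^d\cap C_r}e(tP(x)),\qquad J(t)=\int_{C_r}e(tP(x))\,dx .
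\]
We define $N(t)$ and $D(t)>0$ by
\[
N(t)=\#\Bigl\{n\in\Z^d: |n|\le\frac r2,\ \|tQn\|\le\frac1{2r}\Bigr\}
=\Bigl(\frac r{D(t)}\Bigr)^d .
\]
These functions are even, and $1\le N(t)\le(r+1)^d$ gives $1/2\le D(t)\le r$. All three theorems rest on the following estimates.

\begin{theorem}\label{key}
\textup{(1)} For every $T\ge1$,
\[
R(r,M)\ll r^{d-2}\bigl(T^{-1}+Br^{-1/3}\bigr)+\int_{t_0}^T|S(t)|\min\{B,t^{-1}\}\,dt .
\]
\textup{(2)} For every interval $I$ of length $1$ and every $X\ge1/2$,
\[
\int_{\{t\in I:\,D(t)\ge X\}}|S(t)|\,dt\ll r^{d-2}X^{-1/4}.
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Theorem~\ref{key} with $T=1$ and $X=1/2$ gives $R(r,M)\ll Br^{d-2}$. If $Q$ is irrational, fix $T$ and take $X=\inf_{[t_0,T]}D$, which tends to infinity by Lemma~\ref{irr}. We obtain $\limsup_{r\to\infty}r^{2-d}R(r,M)\ll1/T$, and $T$ is arbitrary.

The statements about $\Delta$ follow from $\vol H_{r,M}\gg(b-a)r^{d-2}$, valid for large $r$. To see this, choose linear coordinates $(u,v)\in\R^{d^+}\times\R^{d^-}$ for $x-M$ in which $Q[x-M]=|u|^2-|v|^2$. For a small constant $c>0$ and large $r$, the set $H_{r,M}$ contains all points with $cr\le|v|\le2cr$ and $|v|^2+a\le|u|^2\le|v|^2+b$. For each such $v$ the admissible $u$ have volume $\gg(b-a)r^{d^+-2}$, and we integrate over $v$.
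\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
(1) Let $\chi$ be the indicator function of $[a/2,b/2]$, and write $\hat g(t)=\int g(y)e(-ty)\,dy$. By Selberg's theorem (see \cite{Vaa85}) there are continuous integrable functions $g_-\le\chi\le g_+$ with
\[
\int_\R|g_\pm-\chi|=1/T,\qquad \hat g_\pm(t)=0\quad\text{for }|t|\ge T .
\]
For $|t|\le T$ we have $|\hat g_\pm(t)|\le|\hat\chi(t)|+1/T\ll\min\{B,|t|^{-1}\}$. By Fourier inversion, $\vol_\Z H_{r,M}$ lies between the two numbers
\[
\sum_{x\in\Z^d\cap C_r}g_\pm(P(x))=\int_{-T}^T\hat g_\pm(t)S(t)\,dt .
\]
The image under $P$ of Lebesgue measure on $C_r$ has characteristic function $J$. It therefore has a density bounded by $\int|J|$, which is $O(r^{d-2})$ by Lemma~\ref{weyl}(2). Hence
\[
\int_{-T}^T\hat g_\pm(t)J(t)\,dt=\int_{C_r}g_\pm(P(x))\,dx=\vol H_{r,M}+O(r^{d-2}/T).
\]
As $|S-J|$ is even, we conclude that
\[
R(r,M)\ll r^{d-2}/T+\int_0^T|S(t)-J(t)|\min\{B,t^{-1}\}\,dt .
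\]
Compare each term of $S(t)$ with the integral over the unit cube centred at $x$. On these cubes $|\nabla P|\ll r$, and their union differs from $C_r$ by a set of volume $O(r^{d-1})$. Thus $|S(t)-J(t)|\ll r^{d-1}+r^{d+1}|t|$, and $\int_0^{t_0}|S-J|\ll r^{d-7/3}$. Lemma~\ref{weyl}(2) gives $\int_{t_0}^\infty|J|\ll r^{d-7/3}$ as well, and (1) follows.

(2) Lemma~\ref{weyl}(1) with $L=1$ gives $|S(t)|\ll r^dD(t)^{-9/4}$, because $d\ge5$. By Lemma~\ref{gap}(2), the $t\in I$ with $Y\le D(t)<2Y$ contribute
\[
\ll r^dY^{-9/4}\cdot Y^2r^{-2}=r^{d-2}Y^{-1/4}.
\]
Sum over $Y=X,2X,4X,\dots$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $T\ge1$, and apply Theorem~\ref{key}(1) with $T'=\min\{T,r\}$. Since $1/T'\le T^{-1/2}+r^{-1}$, only the integral remains to be estimated. Put
\begin{equation}\label{defM}
\fM=\{t\ge t_0: D(t)\le r^{1/(4d)}\}.
\end{equation}
By Theorem~\ref{key}(2), applied to $[j,j+1]$ for the integers $0\le j\le r$, the $t\notin\fM$ contribute
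\[
\ll(B+\log r)\,r^{d-2-1/(16d)}\ll B\,r^{d-2-1/(20d)}.
\]

On $\fM$ we use the weight $1/t$ and Lemma~\ref{sharp}. Let $\eta=T^{-1/(d-4)}$. On the intervals $[u,2u]$ with $u=\eta/2,\eta/4,\dots$ we may take $X\asymp1/u$. Together they contribute $O(r^{d-2}\eta^{d/2-2})=O(r^{d-2}T^{-1/2})$. On $[\eta,T]$ we have $D(t)\gg\Gamma_{T,r}^{1/d}$ by Lemma~\ref{minima}. This range is covered by $O(\log(2T))$ intervals $[u,2u]$, so it contributes $O(r^{d-2}\Gamma_{T,r}^{-1/2+2/d}\log(2T))$. Taking the infimum over $T$ proves the bound. The last assertion follows from Lemmas~\ref{irr} and~\ref{minima}.
\end{proof}

\begin{rem}\label{degenerate}
If $a=b$, then $\Delta$ is undefined, but $R(r,M)\ll r^{d-2}\rho_0(r,Q)$. Here the volume vanishes, so we may majorize the indicator of $C_r$ by $w(x)=\prod_j\max\{0,2-|x_j|/r\}$. Let $S_w(t)=\sum_xw(x)e(tP(x))$. Summing by parts twice in each variable gives \eqref{differ} for $S_w$, with $f^2$ in place of $f$ and $h\in C_{4r}$. The proof of \eqref{power} then yields $|S_w(t)|\ll r^dD(t)^{-d/2}$. The kernel $(\sin(\pi Ty)/(\pi Ty))^2$, taken at $y=P(x)-a/2$, gives
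\[
R(r,M)\ll\frac1T\int_0^T|S_w(t)|\,dt\ll r^{d-2}\bigl(T^{-1}+\Gamma_{T,r}^{-1/2+2/d}\bigr)
\]
for all $T\ge1$. The last step uses Lemma~\ref{gap}(2) dyadically as above, with $D\ge1/2$ on $[0,1]$ and $D\gg\Gamma_{T,r}^{1/d}$ on $[1,T]$.
\end{rem}

\section{Lemmas}

We keep the notation of Section~3. The first lemma is Weyl's inequality without a factor $\log r$. Theorems~\ref{thm1} and~\ref{thm2} use only the case $L=1$, in which the hypothesis is empty.

\begin{lemma}\label{weyl}
\textup{(1)} Let $1\le L\le4r^{1/(4d)}$, and suppose that $\|tQk\|>r^{-1/2}$ for all $k\in\Z^d$ with $0<|k|<L$. Then
\[
|S(t)|\ll r^dD(t)^{-d/2}\bigl(D(t)/L\bigr)^{1/4}.
\]
\textup{(2)} For all $t$ we have $|J(t)|\ll r^d(1+r^2|t|)^{-2}$.
\end{lemma}

\begin{proof}
(1) The difference $P(x+h)-P(x)$ equals $\langle Qh,x\rangle$ plus a term independent of $x$. Expanding $|S(t)|^2$ and summing geometric series over the box $C_r\cap(C_r-h)$, we get
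\begin{equation}\label{differ}
|S(t)|^2\ll r^d\sum_hf(h),\qquad f(h)=\prod_{j=1}^d\frac1{1+r\|(tQh)_j\|},
\end{equation}
where $h$ runs over $\Z^d\cap C_{2r}$.

Let $y(h)\in[-\frac12,\frac12)^d$ be the residue of $tQh$ modulo $\Z^d$. For $l\in\Z^d$, the $h$ with $ry(h)\in l+[0,1)^d$ can be split into $O(1)$ classes, in each of which $|h-h'|\le r/2$ and $|y(h)-y(h')|\le1/(2r)$. Subtracting one member of a class from the others shows that the class has at most $N(t)$ elements. Hence, for any $p=p(d)>1$,
\begin{equation}\label{power}
\sum_hf(h)^p\ll N(t)\sum_{l\in\Z^d}\prod_{j=1}^d(1+|l_j|)^{-p}\ll\bigl(r/D(t)\bigr)^d .
\end{equation}

We also have $\sum_hf(h)^{1/2}\ll(r/L)^d$. For $L=1$ this is trivial. In general, the $h$ with $\|tQh\|\le\frac12r^{-1/2}$ are at mutual distance at least $L$, so there are $O((r/L)^d)$ of them. The others satisfy $f(h)\ll r^{-1/2}$ and contribute $\ll r^{d-1/4}\ll(r/L)^d$.

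Now let $\theta=1/(2d)$, and define $p>1$ by $\theta/2+(1-\theta)p=1$. By H\"older's inequality,
\[
\sum_hf\le\Bigl(\sum_hf^{1/2}\Bigr)^{\theta}\Bigl(\sum_hf^p\Bigr)^{1-\theta}
\ll r^dD(t)^{-d}\bigl(D(t)/L\bigr)^{1/2}.
\]
Inserting this in \eqref{differ} proves (1).

(2) For $r^2|t|\le1$ the bound is trivial. Otherwise the same differencing and the substitution $y=rtQh$ give
\[
|J(t)|^2\ll r^d\int_{C_{2r}}\prod_{j=1}^d\frac1{1+r|(tQh)_j|}\,dh
\ll|t|^{-d}\log^d(2+r^2|t|).
\]
This is $O(r^{2d}(r^2|t|)^{-4})$, because $d>4$.
\end{proof}

Call a non-zero vector \emph{pure} if it lies in $\R^{d^+}\times\{0\}$ or in $\{0\}\times\R^{d^-}$. Since $Q$ is block diagonal, replacing $n\in\Z^d\setminus\{0\}$ by a non-zero block component increases neither $|n|$ nor $\|tQn\|$. A pure vector satisfies $|Q[n]|\ge q_0|n|^2$. These two facts are all that we need of the block structure.

\begin{lemma}\label{short}
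If $D(t)<r$, there is a pure vector $n_t\in\Z^d$ with
\[
|n_t|\le4D(t),\qquad\|tQn_t\|\le4D(t)/r^2 .
\]
Moreover, for every $t>0$,
\begin{equation}\label{small}
D(t)\gg\min\{r^2t,\,1/t\}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the non-degenerate form $\omega((y,x),(y',x'))=\langle y,x'\rangle-\langle y',x\rangle$ on $\R^{2d}$. It satisfies $|\omega(v,v')|\le|v||v'|$. As $Q$ is symmetric, its values on $\Lambda_t$ are the integers $\langle m,n'\rangle-\langle m',n\rangle$.

The vectors $n$ counted by $N(t)$ give $N(t)\ge2$ points of $\Lambda_t$ of length less than $1$. So $\omega$ vanishes on their span $V$, and therefore $\dim V\le d$. Let $s\le2$ be the least distance between two of these points. The open balls in $V$ of radius $s/2$ around them are disjoint and lie in a ball of radius $2$. Thus $N(t)\le(4/s)^d$, that is, $s\le4D(t)/r$. The difference of two closest points yields $n\ne0$ with $|n|\le rs$ and $\|tQn\|\le s/r$. Let $n_t$ be a non-zero block component of $n$.

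If $D(t)=r$, then \eqref{small} is trivial. Otherwise, either $|tQn_t|\le1/2$, in which case $q_0t\le|tQn_t|=\|tQn_t\|\le4D(t)/r^2$, or else $1/2<|tQn_t|\le4qtD(t)$.
\end{proof}

Partition the unit spheres of the two blocks into $O(1)$ sets of diameter at most $q_0/(2q)$. The \emph{colour} of a pure vector $n$ is the set containing $n/|n|$. Unit vectors $u,u'$ of the same colour satisfy $|\langle Qu,u'\rangle|\ge|Q[u]|-q|u-u'|\ge q_0/2$.

\begin{lemma}\label{gap}
\textup{(1)} Let $n,n'\in\Z^d$ be pure vectors of the same colour and of length at least $L>0$, and let $\|tQn\|\le\eps$ and $\|t'Qn'\|\le\eps$. Then
\[
|t-t'|\le\frac1{2q|n||n'|}\qquad\text{implies}\qquad|t-t'|\le\frac{4\eps}{q_0L}.
\]
\textup{(2)} For $Y>0$ and any interval $I$ of length $1$, the set $\{t\in I: D(t)<Y\}$ has measure $O(Y^2r^{-2})$.
\end{lemma}

\begin{proof}
(1) The number
\[
z=(t-t')\langle Qn,n'\rangle=\langle tQn,n'\rangle-\langle t'Qn',n\rangle
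\]
satisfies $\|z\|\le\eps(|n|+|n'|)$. By assumption $|z|\le1/2$, so
\[
\tfrac12q_0|n||n'|\,|t-t'|\le|z|=\|z\|\le\eps(|n|+|n'|).
\]

(2) We may assume $Y\le r$. Classify the $t$ in question by the colour of $n_t$ and by the power of two $L$ with $L\le|n_t|<2L$. Then $1\le L\le4Y$. For a given class, cover $I$ by $O(L^2)$ intervals of length $1/(8qL^2)$. By (1), the class meets each of them in a set of diameter $O(Y/(Lr^2))$. Its outer measure is therefore $O(LY/r^2)$. Sum over $L$ and the colours.
\end{proof}

\begin{lemma}\label{irr}
If $Q$ is irrational and $T\ge1$ is fixed, then $\inf_{[t_0,T]}D\to\infty$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $D(t)\le A$ for a fixed $A$, a sequence $r\to\infty$, and points $t=t(r)\in[t_0,T]$. Since $r^2t\ge r^{1/3}$, \eqref{small} keeps $t$ away from $0$, and we may assume that $t\to t^*>0$.

Let $e_j$ be a standard basis vector. At least $(r/A)^d$ points are counted by $N(t)$, and they lie on at most $(r+1)^{d-1}$ segments of length $r$ parallel to $e_j$. For large $r$, two of them therefore differ by $k_je_j$ with an integer $1\le k_j\ll A^d$. Then $\|k_jtQe_j\|\le1/r$. Passing to a subsequence on which $k_1,\dots,k_d$ are constant, we get $k_jt^*Qe_j\in\Z^d$ for all $j$. Thus $k_1\cdots k_d\,t^*Q$ is an integer matrix, a contradiction.
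\end{proof}

The proofs of Theorems~\ref{thm1} and~\ref{thm2} are now complete. The last two lemmas serve only for the explicit bound.

\begin{lemma}\label{minima}
We have $D(t)^d\asymp r^dM_{1,t}\cdots M_{d,t}$.
\end{lemma}

\begin{proof}
Write $M_j=M_{j,t}$. We must show that $N(t)\asymp(M_1\cdots M_d)^{-1}$. Choose linearly independent $v_1,\dots,v_{2d}\in\Lambda_t$ with maximum norms $M_1,\dots,M_{2d}$. The sums $\sum_{j\le d}c_jv_j$ with integers $|c_j|\le1/(2d^{3/2}M_j)$ give distinct vectors $n$ counted by $N(t)$. This proves the lower bound.

For any lattice $\Lambda\subset\R^{2d}$ of determinant $1$ with minima $M_j$ in the maximum norm, Minkowski's second theorem and Henk's inequality \cite[Theorems~1.3 and~1.5]{Hen02} state that
\[
M_1\cdots M_{2d}\le1,\qquad
\#\bigl(\Lambda\cap[-1,1]^{2d}\bigr)\le2^{2d-1}\prod_{j=1}^{2d}\Bigl(1+\frac2{M_j}\Bigr).
\]
The spans of $v_1,\dots,v_j$ and of $v_1,\dots,v_{2d+1-j}$ are not $\omega$-orthogonal, because their dimensions add up to $2d+1$. As $\omega$ is integral on $\Lambda_t$, it follows that $2dM_jM_{2d+1-j}\ge1$ for all $j$. The first inequality now gives $M_dM_{d+1}\asymp1$, so that $M_d\ll1\ll M_{d+1}$. The second then gives $N(t)\ll(M_1\cdots M_d)^{-1}$.
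\end{proof}

On the set $\fM$ of \eqref{defM}, the loss in Lemma~\ref{weyl} disappears upon integration, because it is large only on a set of correspondingly small measure.

\begin{lemma}\label{sharp}
Let $r\ge r_0(d,q_0,q)$. Then $D(t)\gg1/t$ on $\fM$, and for all $u,X>0$,
\[
\int_{\{t\in\fM\cap[u,2u]:\,D(t)\ge X\}}|S(t)|\,\frac{dt}t\ll r^{d-2}X^{2-d/2}.
\]
\end{lemma}

\begin{proof}
Let $t\in\fM$ and let $r$ be large. Since $r^2t\ge r^{1/3}$ and $D(t)\le r^{1/20}$, \eqref{small} gives $D(t)\gg1/t$. In particular $t\gg r^{-1/20}$.

Let $k_t$ be a shortest non-zero integer vector with $\|tQk_t\|\le r^{-1/2}$. By minimality $k_t$ is pure, and $|k_t|\le|n_t|\le4D(t)$. Also $|tQk_t|\ge q_0t>r^{-1/2}\ge\|tQk_t\|$. This forces $|tQk_t|>1/2$, and so $t|k_t|\gg1$.

For $Y\in\{X,2X,4X,\dots\}$ and $L\in\{1,2,4,\dots\}$ put
\[
G=\{t\in\fM\cap[u,2u]: Y\le D(t)<2Y,\ L\le|k_t|<2L\}.
\]
If $G$ is not empty, then $L\le8Y$ and $uL\gg1$. Hence $[u,2u]$ is covered by $O(uL^2)$ intervals of length $1/(8qL^2)$. Classify the $t\in G$ by the colours of $k_t$ and $n_t$, and let $t,t'$ lie in the same class and the same interval. Lemma~\ref{gap}(1), applied to $k_t$ and $k_{t'}$, gives $|t-t'|\ll r^{-1/2}$. Since $|n_t||n_{t'}|\le16r^{1/10}$, the same lemma now applies to $n_t$ and $n_{t'}$, and gives $|t-t'|\ll Y/(Lr^2)$.

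Thus $G$ has measure $O(uLY/r^2)$. By Lemma~\ref{weyl}(1),
\[
\int_G|S(t)|\,\frac{dt}t\ll\frac{LY}{r^2}\cdot r^dY^{-d/2}\Bigl(\frac YL\Bigr)^{1/4}
=r^{d-2}Y^{2-d/2}\Bigl(\frac LY\Bigr)^{3/4}.
\]
Sum over $L\le8Y$ and then over $Y$.
\end{proof}

\end{document}
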